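\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,mathtools,amssymb,amsthm,booktabs,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\KU}{\mathit{KU}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ME}{\mathit{ME}}
\newcommand{\ABS}{\mathit{ABS}}
\newcommand{\FI}{\mathit{F2I}}
\newcommand{\MTSpin}{\mathit{MT}\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\spi}{\mathrm{sp}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
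\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{The Bott spiral and the Whitehead tower of $\KO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debray--Krulewski--Stehouwer modeled the Bott spiral of interacting fermionic phases by twisted spin bordism of elementary abelian $2$-groups, and computed its long summands, its free-to-interacting maps, and its two spiral maps. We give a short proof of their results. Up to Eilenberg--Mac Lane summands, adding a symmetry generator either has no effect or moves one step up the Whitehead tower of $\KO$. This reduces the groups and the free-to-interacting maps to one Atiyah--Hirzebruch calculation for $\RP_{-1}^\infty$. The doubling in the spiral comes from a single identity for the transfer of a double cover.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background and motivation}
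A free fermion phase of infinite order can acquire finite order once interactions are allowed. The first example, found by Fidkowski--Kitaev~\cite{FK}, is the reduction from $\Z$ to $\Z/8$ for the time-reversal symmetric Majorana chain. Queiroz--Khalaf--Stern~\cite{QKS} found sequences of such reductions, now called \emph{Bott spirals}, in which the order grows sixteenfold every eight dimensions. Building on work of Freed--Hopkins~\cite{FH}, Debray--Krulewski--Stehouwer~\cite{DKS} gave a homotopy-theoretic model for these sequences and computed it in every dimension. Our goal is to give a simpler proof of that computation.

The argument in~\cite[\S\S5--6]{DKS} runs through the Adams spectral sequence over $\cA(1)$. It uses the Ext charts of two families of four modules, Yu's formulas for tensor products, Margolis homology, and a calculation of Freed--Hopkins as the base of a double induction. One family of spiral maps also needs a splitting of $\MTSpin^h$ and the computation of $\mathrm{Spin}\times_{\{\pm1\}}Q_8$ bordism. None of these appears below.

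\subsection*{Main results}
Let $\sigma\to B\Z/2$ be the tautological line bundle and $I_\Z$ the Anderson dual of the sphere. Throughout, $\ell$ and $k$ are nonnegative integers, not both zero. Following~\cite{DKS}, put
\begin{gather*}
\ME_{\ell,k}=\bigl((B\Z/2)^{\sigma-1}\bigr)^{\wedge\ell}\wedge\bigl((B\Z/2)^{1-\sigma}\bigr)^{\wedge k},\\
\mho^n_{\ell,k}=[\MTSpin\wedge\ME_{\ell,k},\,\Sigma^{n+1}I_\Z].
\end{gather*}
This group models interacting phases in spacetime dimension $n$.\footnote{Thus spatial dimension $d$ corresponds to $\mho^{d+1}_{\ell,k}$. Some statements in~\cite{DKS} give this same group the superscript $d+2$.} We always write
\[
r=n+\ell-k.
\]
There is a \emph{free-to-interacting map} and there are two \emph{spiral maps}, all recalled in Definition~\ref{maps}:
\[
\FI_{\ell,k}\colon\KO^{r-3}\to\mho^n_{\ell,k},\qquad
\spi^\phi_{\ell,k+1}\colon\mho^n_{\ell,k}\to\mho^{n+1}_{\ell,k+1},\qquad
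\spi^\psi_{\ell,k}\colon\mho^{n-1}_{\ell+1,k}\to\mho^n_{\ell,k}.
\]
The last is defined when $k>0$ or $\ell\ge3$. Both spiral maps preserve $r$. Let $L^n_{\ell,k}$ be the image of $\FI_{\ell,k}$.

List the degrees in which $\KO_*$ is nonzero as $m_s$, $s\in\Z$, so that $m_{4b},\dots,m_{4b+3}$ are $8b$, $8b+1$, $8b+2$, $8b+4$. Set
\[
e(8b+3)=4b+4,\qquad e(8b+7)=4b+5.
\]
Then for $r\equiv3\bmod4$, the number of $s'\ge s$ with $m_{s'}\le r+1$ is $\max(0,e(r)-s)$.

\begin{mainthm}[Debray--Krulewski--Stehouwer~\cite{DKS}]\hfill
\begin{enumerate}
\item Suppose $r\equiv3\bmod4$ and $e(r)>\ell$. Then $L=L^n_{\ell,k}$ is cyclic of order $2^{e(r)-\ell}$, and $\mho^n_{\ell,k}$ is the direct sum of $L$ and cyclic groups of order at most $\max(2,|L|/16)$.
\item In all other cases $\mho^n_{\ell,k}$ is annihilated by $2$. Its subgroup $L^n_{\ell,k}$ is $\Z/2$ if $r\equiv1,2\bmod8$ and $r\ge m_\ell$, and is zero otherwise.
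\item The map $\spi^\phi_{\ell,k+1}$ is split injective with cokernel annihilated by $2$, and it carries $L^n_{\ell,k}$ isomorphically onto $L^{n+1}_{\ell,k+1}$.
\item In the situation of \textup{(1)}, suppose $k>0$ or $\ell\ge3$. Then $\spi^\psi_{\ell,k}$ carries $L^{n-1}_{\ell+1,k}$ injectively into $L^n_{\ell,k}$, with cokernel $\Z/2$.
\end{enumerate}
\end{mainthm}

To recover the formulation in~\cite{DKS}, write $\ell=4j+i$ with $0\le i\le3$, and put $\widetilde m=\lfloor(n-4j-k)/8\rfloor$. The condition $r\equiv3\bmod4$ becomes $n\equiv\ell+k-2i-1\bmod4$. In that case $\widetilde m=\lfloor r/8\rfloor-j$, so $e(r)-\ell$ equals $4\widetilde m+4-i$ or $4\widetilde m+5-i$ according as $r\equiv3$ or $7\bmod8$. The inequality $e(r)>\ell$ becomes their condition $n\ge\mathrm{ldeg}(\ell,k)$, where $\mathrm{ldeg}(\ell,k)$ is $4j+k-1$ if $i=0$ and $4j+k$ otherwise. The group $L$ in (1) is their \emph{long summand}. For example, $e(3)=4$ gives $\Z/16$ for pin\textsuperscript{$+$} theories with $n=4$, and $\Z/8$ for pin\textsuperscript{$-$} theories with $n=2$.

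We also obtain their finer statements about the remaining summands (Propositions~\ref{decomp}, \ref{phi} and~\ref{psi}) and the complex analog (Theorem~\ref{complex}). We do not revisit the mixed discrete-continuous variants of~\cite[\S6.2]{DKS}.

\subsection*{The method and earlier work}
Write $K_s=\KO\langle m_s\rangle$ for the cover of $\KO$ with no homotopy below degree $m_s$. The proof rests on three observations.
\begin{itemize}
\item The twisted Atiyah--Bott--Shapiro maps are built from two maps to the sphere, $t\colon\RP_{-1}^\infty\to\Sph$ and $\lambda\colon\RP_1^\infty\to\Sph$, and these have the same fiber.
\item Up to summands $H\Z/2$, the map $t$ lets us delete a smash factor $\RP_{-1}^\infty$, and $\lambda$ lets us delete a factor $\RP_1^\infty$ at the price of replacing $K_s$ by $K_{s+1}$. The exponent $e(r)-\ell$ therefore counts nonzero homotopy groups of $\KO$, omitting the first $\ell$. Since $s$ is arbitrary, all the $K$-theory summands of spin bordism are handled together.
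\item The map $\psi$ underlying $\spi^\psi$ satisfies $(\lambda\wedge t)\psi=-2t$.
\end{itemize}

The closest precedent for the second step is Bruner's proof~\cite{Bru99} of Ossa's theorem~\cite{Ossa}, which compares smashing with $B\Z/2$ to passing to an Adams cover. The case $s=0$, $X=\RP^\infty$ of Lemma~\ref{remove}(2) is a form of his real splitting; see also~\cite[Theorem 3.2]{BMSS}. Powell~\cite{Pow} studied the $K_s$-cohomology of elementary abelian $2$-groups. He introduced this indexing of the tower, and proved an algebraic shift statement and a detection theorem that parallel Lemma~\ref{remove}(2) and Proposition~\ref{key}. Our table in \S\ref{ss:base} is a homological version of his calculation for $\RP^\infty$. Lemma~\ref{free} is a weak form of a splitting of Mahowald~\cite[Lemma 7.2]{Mah}, proved with a filtration from~\cite{LDMA}. The cofiber of $\lambda$, and the freeness statement behind Lemma~\ref{free}, are also used in~\cite[\S5.3]{DKS}. Our contribution is to derive the groups and all three maps from this one reduction, and to replace the computation of $\spi^\psi$ by the identity above.

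Besides standard facts about the transfer, we quote four results: Stong's description of the Whitehead tower, the Anderson--Brown--Peterson splitting, Anderson self-duality of $\KO$, and the $E_\infty$ structure on the spin orientation. From~\cite{DKS} we take only definitions.

\subsection*{Outline}
In \S\ref{s:maps} we recall the maps and express them through the transfer. In \S\ref{s:ko} we compute over the spectra $K_s$. In \S\ref{s:spin} we pass to $\MTSpin$, prove the Main Theorem, and treat the complex case.

\section{The maps in the Bott spiral}\label{s:maps}

We first restate the definitions of~\cite{DKS} with the suspensions removed, and then prove the three facts about these maps that we need. The symbols $H_*$ and $H^*$ denote mod $2$ homology and cohomology unless coefficients are shown. We suppress signs that come from reordering suspension coordinates, since they change no kernel or image.

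\subsection{Free-to-interacting maps and spiral maps}
For $j=-1,0,1$ let $P_j=(B\Z/2)^{j\sigma}=\RP_j^\infty$. Its cohomology has a basis $x^p$, $p\ge j$, with
\begin{equation}\label{squares}
\Sq^1x^p=p\,x^{p+1},\qquad \Sq^2x^p=\tbinom p2x^{p+2}.
\end{equation}
For $j=\pm1$, the group $H_p(P_j;\Z)$ is $\Z/2$ for odd $p\ge j$ and is zero otherwise. Put
\[
X_{\ell,k}=P_1^{\wedge\ell}\wedge P_{-1}^{\wedge k}=\Sigma^{\ell-k}\ME_{\ell,k},
\]
so that $\mho^n_{\ell,k}=[\MTSpin\wedge X_{\ell,k},\Sigma^{r+1}I_\Z]$.

Let $a\colon P_{-1}\to P_0$ and $z\colon P_0\to P_1$ be the zero section maps of $\sigma$. Let $c\colon P_0\to\Sph$ be induced by $B\Z/2\to\mathrm{pt}$, and let $\Delta\colon P_0\to P_1\wedge P_{-1}$ be the map of Thom spectra covering the diagonal of $B\Z/2$. Define
\[
t=ca\colon P_{-1}\to\Sph,\qquad \psi=\Delta a\colon P_{-1}\to P_1\wedge P_{-1}.
\]
Finally, let $\lambda_\sigma\in\KO^0(P_1)$ be the difference class of Clifford multiplication between $\Lambda^0\sigma$ and $\Lambda^1\sigma$. It satisfies $z^*\lambda_\sigma=\pm(1-\sigma)$.

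\begin{defn}[{\cite[\S\S3.4, 3.5, 4.3]{DKS}}]\label{maps}
Let $\ABS_0\colon\MTSpin\to\KO$ be the Atiyah--Bott--Shapiro orientation. The map $\ABS_{\ell,k}\colon\MTSpin\wedge X_{\ell,k}\to\KO$ is the product of $\ABS_0$, the class $\lambda_\sigma$ on each factor $P_1$, and the class of $t$ on each factor $P_{-1}$. The following maps are obtained by applying $[-,\Sigma^{r+1}I_\Z]$.
\begin{enumerate}
\item $\FI_{\ell,k}$ is induced by $\ABS_{\ell,k}$. Its source is identified with $\KO^{r+5}\cong\KO^{r-3}$ by Anderson's equivalence $I_\Z\KO\simeq\Sigma^4\KO$; see~\cite[Theorem 8.1]{HS}.
\item $\spi^\phi_{\ell,k+1}$ is induced by $1\wedge t\colon\MTSpin\wedge X_{\ell,k+1}\to\MTSpin\wedge X_{\ell,k}$.
\item For $k>0$, $\spi^\psi_{\ell,k}$ is induced by $1\wedge\psi\colon\MTSpin\wedge X_{\ell,k}\to\MTSpin\wedge X_{\ell+1,k}$.
\item For $\ell\ge3$, $\spi^\psi_{\ell,0}$ is induced by a composite of $\MTSpin$-module maps
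\begin{equation}\label{exceptional}
\MTSpin\wedge X_{\ell,0}\simeq N\wedge P_{-1}\xrightarrow{1\wedge\psi}N\wedge P_1\wedge P_{-1}\simeq\MTSpin\wedge X_{\ell+1,0}.
\end{equation}
\end{enumerate}
\end{defn}

In~\cite{DKS}, the module $N$ and the equivalences in~\eqref{exceptional} come from an isomorphism of fermionic groups involving $Q_8$. Our proof works for any such module and equivalences.

\subsection{The transfer}
Take homotopy orbits in the $\Z/2$-equivariant cofiber sequence $(\Z/2)_+\to S^0\to S^\sigma$ and in its dual. This gives cofiber sequences
\begin{equation}\label{cofibers}
\Sph\xrightarrow{\ \iota\ }P_0\xrightarrow{\ z\ }P_1,\qquad
P_{-1}\xrightarrow{\ a\ }P_0\xrightarrow{\ \tau\ }\Sph,
\end{equation}
where $\iota$ includes a point and $\tau$ is the transfer of the double cover $E\Z/2\to B\Z/2$. We have $\tau\iota=2$. The class of $\tau$ in $\KO^0(B\Z/2)$ is the direct image of the trivial line bundle, namely $1+\sigma$; see~\cite{KP} or~\cite[Chapter 4]{Ada78}.

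Since $c\iota=1$, the map $z$ has a section $y$ with $cy=0$, and $y$ exhibits $P_1$ as the fiber of $c$. Since $(\tau-2c)\iota=0$, there is a unique $\lambda\colon P_1\to\Sph$ with
\begin{equation}\label{lambda}
\lambda z=\tau-2c.
\end{equation}
This is the Kahn--Priddy map. Put $\alpha_{\ell,k}=\lambda^{\wedge\ell}\wedge t^{\wedge k}\colon X_{\ell,k}\to\Sph$.

\begin{lem}\label{transfer}\hfill
\begin{enumerate}
\item The maps $t$ and $\lambda$ have the same fiber $F$.
\item $\ABS_{\ell,k}=\pm\ABS_0\wedge\alpha_{\ell,k}$.
\item $(\lambda\wedge t)\psi=-2t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F$ be the pullback of $a\colon P_{-1}\to P_0$ and $y\colon P_1\to P_0$. As $y$ is the fiber of $c$, the spectrum $F$ is the fiber of $ca=t$. As $a$ is the fiber of $\tau$, it is also the fiber of $\tau y$, and $\tau y=\lambda zy=\lambda$.

(2) By~\eqref{lambda}, the class of $\lambda z$ in $\KO^0(P_0)$ is $\sigma-1$. Since $z^*$ is injective, the class of $\lambda$ is $\pm\lambda_\sigma$.

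(3) The map $(1\wedge t)\Delta\colon P_0\to P_1$ covers the diagonal of $B\Z/2$ followed by the first projection, which is the identity. On bundles it is the zero section of $\sigma$. So it equals $z$, and since $\tau a=0$,
\[
(\lambda\wedge t)\psi=\lambda za=(\tau-2c)a=-2t.\qedhere
\]
\end{proof}

\section{Computations over the covers of $\KO$}\label{s:ko}

The aim of this section is Proposition~\ref{key}, which describes the map $\pi_*(K_s\wedge X_{\ell,k})\to\KO_*(X_{\ell,k})$. After some generalities in \S\ref{ss:gen}, we reduce to $(\ell,k)=(0,1)$ in \S\ref{ss:remove} and settle that case in \S\ref{ss:base}.

\subsection{Generalities}\label{ss:gen}
Adapting the terminology of~\cite{DKS}, we call a spectrum \emph{Whitney} if it is a wedge of suspensions of $H\Z/2$. A spectrum is Whitney exactly when its mod $2$ Hurewicz map is injective. Retracts of Whitney spectra are Whitney, and so is the smash product of a Whitney spectrum with any spectrum. For instance, $H\Z\wedge P_{\pm1}$ is Whitney, and hence so is $H\Z\wedge X_{\ell,k}$.

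A map to a Whitney spectrum is null if it is zero on $H_*$. A \emph{Whitney projection} is a map equivalent to a projection $Y\vee W\to Y$ with $W$ Whitney. We will use the following criterion.
\begin{equation}\label{criterion}
\text{\parbox{0.82\textwidth}{If $Y'\to Y\to W$ is a cofiber sequence, $W$ is Whitney, and $Y\to W$ is zero on $H_*$, then $Y'\to Y$ is a Whitney projection.}}
\end{equation}

Let $\cA$ be the mod $2$ Steenrod algebra, with subalgebras $\cA(0)=\langle\Sq^1\rangle$ and $\cA(1)=\langle\Sq^1,\Sq^2\rangle$. Each $K_s$ is a module over $K_0=\ko$, and there are cofiber sequences
\[
K_{s+1}\longrightarrow K_s\longrightarrow C_s=\Sigma^{m_s}H(\KO_{m_s}).
\]

\begin{thm}[{Stong~\cite{Sto63}; see~\cite[Proposition 3]{Bru12} and~\cite[\S4.2]{Pow}}]\label{stong}
The map $K_{s+1}\to K_s$ is zero on $H_*$, and $H^*(\ko)\cong\cA\otimes_{\cA(1)}\Z/2$. For $s\equiv0,1,2\bmod4$, the $k$-invariant $C_s\to\Sigma C_{s+1}$ is $\Sq^2\rho$, $\Sq^2$, $\beta\Sq^2$, respectively, where $\rho$ is reduction mod $2$ and $\beta$ is the integral Bockstein.
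\end{thm}

Since $\KO$ is the colimit of the $K_s$ as $s\to-\infty$, it follows that $\KO\wedge H\Z/2\simeq0$.

\begin{lem}\label{free}
Let $X$ be $X_{\ell,k}$ or the Moore spectrum $\Sph/2$. Then $M\wedge X\wedge F$ is Whitney for every $\ko$-module $M$, and $\KO\wedge X\wedge F\simeq0$.
\end{lem}

\begin{proof}
Since $t^*(1)=x^0$, we have $H^*(F)=H^*(P_{-1})/\langle x^0\rangle$. Divide its basis into blocks
\[
\{x^{4i-1},\,x^{4i+1},\,x^{4i+2},\,x^{4i+4}\},\qquad i\ge0.
\]
By~\eqref{squares}, the operations $\Sq^2,\Sq^1,\Sq^2$ lead successively through each block. The only other nonzero value of $\Sq^1$ or $\Sq^2$ is $\Sq^1x^{4i-1}=x^{4i}$ for $i>0$, which lies in the preceding block. So $H^*(F)$ has an exhaustive increasing filtration whose quotients are suspensions of $\cA(1)\otimes_{\cA(0)}\Z/2$.

The module $H^*(X)$ is free over $\cA(0)$, because $H^*(P_{\pm1})$ and $H^*(\Sph/2)$ are. Therefore
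\[
H^*(X)\otimes\bigl(\cA(1)\otimes_{\cA(0)}\Z/2\bigr)\cong\cA(1)\otimes_{\cA(0)}H^*(X)
\]
is free over $\cA(1)$, and so is $H^*(X\wedge F)$. Hence $H^*(\ko\wedge X\wedge F)\cong\cA\otimes_{\cA(1)}H^*(X\wedge F)$ is free over $\cA$. A basis defines a mod $2$ cohomology isomorphism from $\ko\wedge X\wedge F$ to a Whitney spectrum. Both spectra are bounded below and their homotopy groups are finite $2$-groups, so this map is an equivalence.

In general $M\wedge X\wedge F$ is a retract of $M\wedge(\ko\wedge X\wedge F)$. The latter is Whitney, and it vanishes when $M=\KO$.
\end{proof}

For a spectrum $Y$, let $\Gamma Y=Y\wedge\Gamma\Sph$ be the fiber of $Y\to Y[1/2]$. Since $X_{\ell,k}[1/2]\simeq0$, we have $\Gamma X_{\ell,k}\simeq X_{\ell,k}$, and we may regard $\alpha_{\ell,k}$ as a map to $\Gamma\Sph$.

\begin{cor}\label{periodic}
For every $\KO$-module $M$, the map $1\wedge\alpha_{\ell,k}\colon M\wedge X_{\ell,k}\to\Gamma M$ is an equivalence.
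\end{cor}

\begin{proof}
The spectrum $M\wedge\Sph/2\wedge F$ is a retract of $M\wedge\KO\wedge\Sph/2\wedge F$, so it vanishes. As $\Gamma\Sph$ is built from copies of $\Sph/2$, also $\Gamma M\wedge F\simeq0$. Thus $t$ and $\lambda$, and with them $\alpha_{\ell,k}$, become equivalences after smashing with $\Gamma M$.
\end{proof}

In particular, $\KO_r(X_{\ell,k})$ is identified with
\begin{equation}\label{A}
A_r\coloneqq\pi_r\Gamma\KO=
\begin{cases}
\Z[1/2]/\Z,&r\equiv3\bmod4,\\
\Z/2,&r\equiv1,2\bmod8,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{defn}
The \emph{index} is the homomorphism
\[
\ind\colon\pi_r(K_s\wedge X_{\ell,k})\longrightarrow\KO_r(X_{\ell,k})\cong A_r.
\]
For $r\equiv3\bmod4$, let $A_r^s\subset A_r$ be the unique subgroup of order $2^{\max(0,e(r)-s)}$. For other $r$, let $A_r^s=A_r$ if $r\ge m_s$, and $A_r^s=0$ if $r<m_s$.
\end{defn}

\begin{prop}\label{key}
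The image of $\ind\colon\pi_r(K_s\wedge X_{\ell,k})\to A_r$ is $A_r^{s+\ell}$, and the mod $2$ Hurewicz map is injective on its kernel $V$. Consequently $2V=0$, and $\pi_r(K_s\wedge X_{\ell,k})\cong A_r^{s+\ell}\oplus V$ with $\ind$ as the projection.
\end{prop}

The second sentence follows from the first. Indeed, the Hurewicz map embeds $V$ in a $\Z/2$-vector space, and composing it with a linear retraction onto $V$ splits the inclusion of $V$. We prove the first sentence in the next two subsections.

\subsection{Removing a smash factor}\label{ss:remove}

\begin{lem}\label{remove}
Let $X=X_{\ell,k}$.
\begin{enumerate}
\item For every $\ko$-module $M$, the map $1\wedge t\colon M\wedge X\wedge P_{-1}\to M\wedge X$ is a Whitney projection.
\item Let $Y$ be the pullback of
\[
K_s\wedge X\wedge P_1\xrightarrow{\ 1\wedge\lambda\ }K_s\wedge X\longleftarrow K_{s+1}\wedge X.
\]
Then $Y\to K_s\wedge X\wedge P_1$ and $Y\to K_{s+1}\wedge X$ are Whitney projections.
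\end{enumerate}
\end{lem}

\begin{proof}
(1) The cofiber $\Sigma M\wedge X\wedge F$ is Whitney by Lemma~\ref{free}. Since $t$ is surjective on $H_*$, the map to the cofiber is zero on $H_*$, and~\eqref{criterion} applies.

(2) This is the argument of Schanuel's lemma. Call the two displayed maps $f_1\colon Y_1\to Z$ and $f_2\colon Y_2\to Z$. Their cofibers, $W_1=\Sigma K_s\wedge X\wedge F$ and $W_2=C_s\wedge X$, are Whitney. Both maps are zero on $H_*$: the first because $H_0(P_1)=0$, and the second by Theorem~\ref{stong}. In the cofiber sequence $Y\to Y_1\to W_2$, the second map factors through $f_1$, so~\eqref{criterion} applies. The same reasoning applies to $Y\to Y_2\to W_1$.
\end{proof}

All maps in Lemma~\ref{remove} commute with the index, where $M=K_s$ in (1) and the index on $Y$ is defined through $K_s\wedge X$. Precomposing the index with a Whitney projection changes neither its image nor whether the Hurewicz map is injective on its kernel. So the first sentence of Proposition~\ref{key} is equivalent for the triples $(s,\ell,k)$ and $(s,\ell,k+1)$, and also for $(s,\ell+1,k)$ and $(s+1,\ell,k)$. Use the first move to arrange $k=1$, and then the second move $\ell$ times. This reduces the triple $(s,\ell,k)$ to $(s+\ell,0,1)$.

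\subsection{The case of $\RP_{-1}^\infty$}\label{ss:base}

\begin{proof}[Proof of Proposition~\ref{key} for $(\ell,k)=(0,1)$]
Consider the spectral sequence of the tower $\{K_s\wedge P_{-1}\}$,
\[
E^1_{s,p}=H_p(P_{-1};\KO_{m_s})\Longrightarrow\KO_{p+m_s}(P_{-1}).
\]
This is the Atiyah--Hirzebruch spectral sequence with its zero rows omitted. Its filtration is given by the images of $\pi_r(K_s\wedge P_{-1})$; this filtration is exhaustive, and it vanishes once $m_s>r+1$. Every nonzero term is $\Z/2$ and has $p\ge-1$.

The differential $d^1$ is induced by the $k$-invariants in Theorem~\ref{stong}. As $\Sq^2$ is its own conjugate, it acts on homology by its transpose. By~\eqref{squares}, this transpose $H_p(P_{-1})\to H_{p-2}(P_{-1})$ is nonzero exactly when $p\equiv0,1\bmod4$ and $p\ne0$. The reduction $\rho$ is an isomorphism on $H_p$ for odd $p$, and $\beta$ is nonzero on $H_p$ exactly for even $p$. For $s\equiv3\bmod4$, the differential lowers $p$ by $5$, so it vanishes by parity. We obtain the following table, in which congruences for $p$ are mod $4$.
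\begin{center}
\begin{tabular}{ccllll}
\toprule
$s\bmod4$&$m_s\bmod8$&nonzero on $E^1$&supports $d^1$&hit by $d^1$&nonzero on $E^2$\\
\midrule
$0$&$0$&$p$ odd&$p\equiv1$&none&$p\equiv3$\\
$1$&$1$&all $p$&$p\equiv0,1$; $p\ne0$&$p\equiv3$&$p\equiv2$, or $p=0$\\
$2$&$2$&all $p$&$p\equiv0$; $p\ne0$&$p\equiv2,3$&$p\equiv1$, or $p=0$\\
$3$&$4$&$p$ odd&none&$p\equiv1$&$p\equiv3$\\
\bottomrule
\end{tabular}
\end{center}
In total degree $r\equiv3\bmod4$, the page $E^2$ thus has one $\Z/2$ in each row with $m_s\le r+1$. In total degree $r\equiv1,2\bmod8$ it has a single $\Z/2$, in the row with $m_s=r$. There is nothing else. The classes of the second kind survive by~\eqref{A}, and a further differential would have to involve one of them. Hence $E^2=E^\infty$. Counting the rows from $s$ upward shows that the image of $\pi_r(K_s\wedge P_{-1})$ has the same order as $A_r^s$, and so equals it.

The spectral sequence for $K_s\wedge P_{-1}$ is obtained by deleting the rows below $s$ from $E^1$. Its $E^2$ page agrees with the one above in all rows higher than $s$. Every differential lands in such a row, so by naturality this spectral sequence also collapses at $E^2$. Therefore an element of $\pi_r(K_s\wedge P_{-1})$ detected in a row higher than $s$ has nonzero index. A nonzero element of index zero must then be detected in row $s$, that is, in the homotopy of $C_s\wedge P_{-1}$. This spectrum is Whitney, so the element has nonzero Hurewicz image.
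\end{proof}

\begin{rem}
Proposition~\ref{key} also gives the action of $\ko_*$. Elements of positive degree in $\ko_*$ have zero Hurewicz image, so they annihilate $V$. The quotient by $V$ is a submodule of $A_*=\pi_*\Gamma\KO$, on which the Bott class acts injectively.
\end{rem}

\section{Computations over $\MTSpin$}\label{s:spin}

We now assemble the results of \S\ref{s:ko}. Parts (1) and (2) of the Main Theorem are proved in \S\ref{ss:f2i}, and parts (3) and (4) in \S\ref{ss:spiral}.

\subsection{The long summand and the free-to-interacting map}\label{ss:f2i}

\begin{thm}[Anderson--Brown--Peterson~\cite{ABP}]\label{ABP}
There is a $2$-local equivalence
\[
\MTSpin\simeq W\vee\bigvee_{\nu\ge0}K_{s_\nu},
\]
where $W$ is Whitney, $s_0=0$, $s_\nu\ge4$ for $\nu>0$, and $s_\nu\to\infty$. The projection to $K_{s_0}=\ko$ lifts $\ABS_0$.
\end{thm}

In the usual notation, the summands with $\nu>0$ are covers $\KO\langle8b\rangle$ and $\KO\langle8b+2\rangle$ with $b\ge1$. The equivalence holds integrally after smashing with $X_{\ell,k}$.

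Write $\Omega_n^{\ell,k}=\pi_r(\MTSpin\wedge X_{\ell,k})$, a finite $2$-group. Let $\ind_\nu\colon\Omega_n^{\ell,k}\to A_r$ be the projection to the $\nu$th summand followed by its index. For a spectrum $Y$ with torsion homotopy groups, the universal coefficient sequence of $I_\Z$ gives a natural isomorphism
\[
[Y,\Sigma^{r+1}I_\Z]\cong(\pi_rY)^\vee,\qquad\text{where }G^\vee=\Hom(G,\Q/\Z).
\]
So $\mho^n_{\ell,k}=(\Omega_n^{\ell,k})^\vee$. Define the subgroup
\[
L^n_{\ell,k}(\nu)=\{\chi\circ\ind_\nu:\chi\in A_r^\vee\}\subset\mho^n_{\ell,k}.
\]

\begin{prop}\label{decomp}
The group $\mho^n_{\ell,k}$ is the direct sum of a $\Z/2$-vector space and the cyclic groups $L^n_{\ell,k}(\nu)\cong(A_r^{\ell+s_\nu})^\vee$. The image of $\FI_{\ell,k}$ is $L^n_{\ell,k}(0)$.
\end{prop}

\begin{proof}
For the first statement, apply Proposition~\ref{key} to each summand in Theorem~\ref{ABP} and dualize.

By Lemma~\ref{transfer}(2), the map $\ABS_{\ell,k}$ factors as $\MTSpin\wedge X_{\ell,k}\to\Gamma\KO\to\KO$, where the first map induces $\pm\ind_0$. Thus $\FI_{\ell,k}$ is, up to sign, a composite
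\[
\KO^{r-3}\longrightarrow A_r^\vee\xrightarrow{\ \ind_0^\vee\ }\mho^n_{\ell,k}.
\]
Its first arrow is induced by $I_\Z\KO\to I_\Z\Gamma\KO=\operatorname{Map}(\Gamma\Sph,I_\Z\KO)$, which is the $2$-completion of $I_\Z\KO$. The homotopy groups of $I_\Z\KO$ are finitely generated, so this arrow is $2$-adic completion and is surjective modulo every power of $2$. Since $\mho^n_{\ell,k}$ is a finite $2$-group, the composite has the same image as $\ind_0^\vee$.
\end{proof}

In the language of~\cite{DKS}, the nonzero $L^n_{\ell,k}(\nu)$ are long summands if $r\equiv3\bmod4$ and short summands otherwise, and the remaining vector space consists of Whitney summands.

\begin{proof}[Proof of the Main Theorem, parts \textup{(1)} and \textup{(2)}]
We have $L^n_{\ell,k}\cong(A_r^\ell)^\vee$, which has the stated order in every case. If $r\equiv3\bmod4$ and $\nu>0$, then $|A_r^{\ell+s_\nu}|\le\max(1,|A_r^\ell|/16)$ because $s_\nu\ge4$. This proves (1), and also (2) when $e(r)\le\ell$. If $r\not\equiv3\bmod4$, then $2A_r=0$, which proves the rest of (2).
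\end{proof}

\subsection{The spiral maps}\label{ss:spiral}
Parts (3) and (4) of the Main Theorem follow from the case $\nu=0$ of the next two propositions.

\begin{prop}\label{phi}
The map $\spi^\phi_{\ell,k+1}$ is dual to a Whitney projection, and it carries $L^n_{\ell,k}(\nu)$ isomorphically onto $L^{n+1}_{\ell,k+1}(\nu)$ for every $\nu$.
\end{prop}

\begin{proof}
The right-hand side in Theorem~\ref{ABP} is a $\ko$-module, so the first claim is Lemma~\ref{remove}(1). In particular, $\spi^\phi_{\ell,k+1}$ is split injective. Since $\alpha_{\ell,k+1}=\alpha_{\ell,k}\circ(1\wedge t)$, it sends $\chi\circ\ind_\nu$ to $\chi\circ\ind_\nu$ for every $\chi\in A_r^\vee$.
\end{proof}

\begin{prop}\label{psi}
Let $r\equiv3\bmod4$. Suppose either that $k>0$ and $\nu$ is arbitrary, or that $k=0$, $\ell\ge3$ and $\nu=0$. Then $\spi^\psi_{\ell,k}$ carries $L^{n-1}_{\ell+1,k}(\nu)$ isomorphically onto $2L^n_{\ell,k}(\nu)$.
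\end{prop}

\begin{proof}
Let $f\colon\Omega^{\ell,k}_n\to\Omega^{\ell+1,k}_{n-1}$ be the homomorphism dual to $\spi^\psi_{\ell,k}$. We claim that
\begin{equation}\label{twice}
\ind_\nu\circ f=2u\circ\ind_\nu
\end{equation}
for some automorphism $u$ of $A_r$. For $k>0$ this holds with $u=\pm1$, by Lemma~\ref{transfer}(3).

For $k=0$, we use that $\ABS_0$ is a map of $E_\infty$-rings~\cite{Joa}. For an $\MTSpin$-module $M$, write $M_{\KO}=\KO\wedge_{\MTSpin}M$. When $M=\MTSpin\wedge X_{\ell,k}$, we have $M_{\KO}=\KO\wedge X_{\ell,k}$, and the natural map $M\to M_{\KO}$ induces $\ind_0$. So it suffices to show that the base change of~\eqref{exceptional} to $\KO$ is twice an equivalence. By Corollary~\ref{periodic}, the maps
\[
1\wedge t\colon N_{\KO}\wedge P_{-1}\to\Gamma N_{\KO},\qquad
1\wedge\lambda\wedge t\colon N_{\KO}\wedge P_1\wedge P_{-1}\to\Gamma N_{\KO}
\]
are equivalences. By Lemma~\ref{transfer}(3), they identify $1\wedge\psi$ with multiplication by $-2$. This proves~\eqref{twice}.

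By~\eqref{twice}, $\spi^\psi_{\ell,k}$ sends $\chi\circ\ind_\nu$ to $2(\chi u)\circ\ind_\nu$, so it maps $L^{n-1}_{\ell+1,k}(\nu)$ onto $2L^n_{\ell,k}(\nu)$. These two groups have the same order, because $A_r^{s+1}=2A_r^s$ for every $s$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{rem}\label{intrinsic}
For $M=\MTSpin\wedge\ME_{\ell,k}$, the group $L^n_{\ell,k}$ consists of the characters of $\pi_nM$ that factor through $\pi_nM_{\KO}$. It is therefore preserved by every equivalence of $\MTSpin$-modules. This applies to the equivalence between the types $(\ell+4,k)$ and $(\ell,k+4)$ that closes the spiral in~\cite{DKS}; see~\cite{DKP} for more on this periodicity.
\end{rem}

\subsection{The complex case}
Replace $\MTSpin$, $\KO$ and $\ABS_0$ by $\MTSpin^c$, $\KU$ and the spin\textsuperscript{$c$} orientation in the definitions of the groups and maps.

\begin{thm}[{\cite[\S6.3]{DKS}}]\label{complex}
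If $n-\ell-k$ is odd and at least $-1$, the image of the complex free-to-interacting map is a cyclic direct summand of order $2^{(n-\ell-k+3)/2}$. Otherwise the image is zero. The spiral maps act on these images as in parts \textup{(3)} and \textup{(4)} of the Main Theorem.
\end{thm}

\begin{proof}
Take $m_s=2s$ and $K_s=\KU\langle2s\rangle$. These are $\ko$-modules, and $K_{s+1}\to K_s$ is again zero on $H_*$~\cite{Sto63}. So Lemma~\ref{remove} and Corollary~\ref{periodic} apply unchanged. Now $A_r$ is $\Z[1/2]/\Z$ for odd $r$ and zero for even $r$. The spectral sequence of \S\ref{ss:base} is concentrated in odd total degree, so it collapses at $E^1$, and Proposition~\ref{key} holds with $e(r)=(r+3)/2$ for odd $r$. The spectrum $\MTSpin^c$ is $2$-locally the wedge of a Whitney spectrum and covers $K_s$, with the orientation as the projection to $K_0$~\cite[Chapter XI]{Sto68}. The orientation is $E_\infty$~\cite{Joa}, and $I_\Z\KU\simeq\KU$. The proofs of Propositions~\ref{decomp}, \ref{phi} and~\ref{psi} therefore apply, and $e(r)-\ell=(n-\ell-k+3)/2$.
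\end{proof}

As in Remark~\ref{intrinsic}, these images are preserved by the Thom isomorphism that identifies the complex types $(\ell,k)$ and $(\ell+k,0)$.

\end{document}
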